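\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\x}{\times}
\newcommand{\tx}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vnu}{\boldsymbol{\nu}}

\begin{document}

\begin{center}
{\Large\bf Minimal Seesaw Textures\\[2mm] with an Arbitrary Charged-Lepton Mass Matrix}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We classify all $2^{18}$ patterns of vanishing elements in the charged-lepton, Dirac and Majorana mass matrices of the seesaw model with two heavy neutrinos. None of the three matrices is assumed to be diagonal, and the analysis is exact and analytic. For normal ordering no pattern predicts anything at low energy. Each one either reproduces every allowed set of lepton masses, mixing angles and CP phases, or reproduces none. At most eight zeros are possible, and exactly 115 inequivalent textures reach this number. For inverted ordering the same alternative holds within the current $3\sigma$ ranges, with one exception: the nine-zero texture of Frampton, Glashow and Yanagida. We also derive the exact conditions implied by the other nine-zero textures. They include two new sum rules which need charged-lepton mixing, one of which misses the allowed region only narrowly.
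\end{abstract}

\section{Introduction}

Oscillation experiments now determine both neutrino mass-squared differences and the solar and reactor angles at the percent level \cite{JUNO,nufit,valencia}. If one neutrino is massless, the lepton mixing matrix can be written as
\begin{equation}
V=\begin{pmatrix}
c_{12}c_{13}&s_{12}c_{13}&s_{13}e^{-i\delta}\\
-s_{12}c_{23}-c_{12}s_{23}s_{13}e^{i\delta}&c_{12}c_{23}-s_{12}s_{23}s_{13}e^{i\delta}&s_{23}c_{13}\\
s_{12}s_{23}-c_{12}c_{23}s_{13}e^{i\delta}&-c_{12}s_{23}-s_{12}c_{23}s_{13}e^{i\delta}&c_{23}c_{13}
\end{pmatrix}{\rm diag}(1,e^{i\rho/2},1),
\label{pmns}
\end{equation}
with $c_{ij}=\cos\theta_{ij}$, $s_{ij}=\sin\theta_{ij}$ and a single Majorana phase $\rho$. The global fits prefer normal ordering (NO) to inverted ordering (IO) by $\Delta\chi^2\simeq14$, although the preference is much weaker without the atmospheric data \cite{nufit,valencia}. Table~\ref{data} shows the allowed ranges, with $\alpha\equiv\Delta m^2_{21}/|\Delta m^2_{31}|$. It also defines two regions, N for NO and I for IO, which contain these ranges and on which our results will be proved.

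\begin{table}[h]
\centering\small
\begin{tabular}{c|c|c|c|c}\hline\hline
&$3\sigma$, NO&$3\sigma$, IO&region N&region I\\\hline
$s_{12}^2$&0.2874--0.3210&0.2871--0.3208&0.27--0.34&0.27--0.321\\
$s_{23}^2$&0.442--0.579&0.446--0.581&0.40--0.60&0.446--0.581\\
$s_{13}^2$&0.02065--0.02398&0.02086--0.02405&0.018--0.026&0.018--0.0241\\
$\delta$&$128^\circ$--$366^\circ$&$207^\circ$--$335^\circ$&any&$|\cos\delta|\le0.907$\\
$\alpha$&0.0283--0.0310&0.0291--0.0321&0.027--0.033&0.027--0.033\\\hline\hline
\end{tabular}
\caption{Angles and $\delta$ from \cite{nufit} (with the tabulated atmospheric data), and $\alpha$ from the extreme mass splittings of \cite{valencia}. In both regions $\rho$ is arbitrary, and the charged-lepton masses are only required to obey $m_e/m_\mu\le0.06$ and $m_\mu/m_\tau\le0.06$.}
\label{data}
\end{table}

The smallest type-I seesaw model \cite{seesaw} that accounts for these data has two right-handed neutrinos; see \cite{review} for a review. Its lepton sector consists of the charged-lepton mass matrix $M_l$, the Dirac matrix $m_D$ and the Majorana matrix $M_R$. These contain more parameters than can be measured, and a standard way to obtain predictions is to set some elements to zero.

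Frampton, Glashow and Yanagida (FGY) put two zeros in $m_D$, with $M_l$ and $M_R$ diagonal \cite{FGY}. Goswami and Watanabe allowed a non-diagonal $M_R$ and found seven viable patterns with three zeros in $m_D$ and $M_R$ together \cite{GW}. They kept $M_l$ diagonal, and suggested that charged-lepton mixing could repair their almost viable four-zero patterns. After $\theta_{13}$ was measured, the FGY texture was shown to require IO \cite{HIY}. Barreiros, Felipe and Joaquim extended this conclusion to non-diagonal $M_R$, again for $M_l$ diagonal up to permutations \cite{BFJ}.

Less is known when the charged leptons mix. Barreiros, Joaquim and Yanagida recovered NO with a special $M_l$ in which two off-diagonal elements are equal \cite{BJY}. Ludl and Grimus surveyed numerically all zeros of $M_l$ and of the light neutrino mass matrix \cite{LG}. Their survey does not impose the rank condition of the minimal seesaw, and it does not cover seesaw zeros that leave no zero at low energy. To our knowledge it has remained open whether zeros alone, placed anywhere in the three matrices, can give a predictive minimal seesaw model with NO.

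In this paper we answer this question and classify all textures for both orderings. We call a texture \emph{free} if it reproduces every point of a region, \emph{excluded} if it reproduces none, and \emph{predictive} otherwise. The results are as follows.
\begin{enumerate}
\item In region N every texture is free or excluded.
\item In region I the same textures are free, and the FGY texture is the only predictive one.
\item A free texture has at most eight zeros. Up to relabeling of the fields there are 115 free textures with eight zeros.
\end{enumerate}
That some zeros only express a choice of weak basis is well known \cite{WB}. Here we determine exactly which textures of the model have no low-energy content, and what the others imply.

Section 2 sets up the model. Section 3 treats the zeros of $M_l$, then those of $m_D$ and $M_R$, and then their combinations. Section 4 contains our conclusions.

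\section{The model with two right-handed neutrinos}

The mass terms are
\begin{equation}
-\mathcal L=\overline{E_L}\,M_lE_R+\overline{\nu_L}\,m_DN_R+\tfrac12\overline{N_R^c}\,M_RN_R+{\rm h.c.},
\end{equation}
where $M_l$ is $3\times3$, $m_D$ is $3\times2$ and $M_R$ is a symmetric $2\times2$ matrix. As in \cite{GW}, $M_R$ is invertible and we use the tree-level seesaw formula. The low-energy observables are then determined by
\begin{equation}
H=M_lM_l^\dagger,\qquad \M=-m_DM_R^{-1}m_D^{\rm T}.
\end{equation}
A \emph{texture} is a subset of the $9+6+3=18$ independent elements which is required to vanish. The other elements, written $\x$, are arbitrary complex numbers.

A \emph{data point} consists of the lepton masses and the parameters in (\ref{pmns}). Let $\ve_\ell$ $(\ell=e,\mu,\tau)$ be the standard basis of $\mathbb C^3$ and let $\vnu_1,\vnu_2,\vnu_3$ be the columns of $V$. In the flavor basis
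\begin{equation}
H=\sum_\ell m_\ell^2\,\ve_\ell\ve_\ell^\dagger,\qquad
\M=m_a\vnu_a\vnu_a^{\rm T}+m_b\vnu_b\vnu_b^{\rm T},\qquad 0<m_a<m_b .
\end{equation}
We write $\vnu_0$ for the column of the massless state, so that the labels $(0,a,b)$ mean $(1,2,3)$ for NO and $(3,1,2)$ for IO. The charged-lepton masses are nonzero and distinct.

The zeros need not appear in the flavor basis. Any other weak basis for the lepton doublets is an orthonormal \emph{frame} $(\vf_1,\vf_2,\vf_3)$, in which
\begin{equation}
H_{ij}=\vf_i^\dagger H\vf_j,\qquad \M_{ij}=\vf_i^\dagger\M\vf_j^* .
\end{equation}
A texture reproduces a data point if and only if there is a frame in which $H_{ij}$ comes from an $M_l$ of the required form and $\M_{ij}$ comes from $m_D$ and $M_R$ of the required form. For a given frame these two questions are independent. Below, $(i,j,k)$ is a permutation of $(1,2,3)$, and $\perp$ refers to the Hermitian product.

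The plane $P$ spanned by $\vnu_a$ and $\vnu_b$ contains the unit vectors
\begin{equation}
\vn_\pm=\frac{\sqrt{m_a}\,\vnu_a\pm i\sqrt{m_b}\,\vnu_b}{\sqrt{m_a+m_b}},\qquad
\vk_\pm=\frac{\sqrt{m_b}\,\vnu_a\mp i\sqrt{m_a}\,\vnu_b}{\sqrt{m_a+m_b}} .
\label{nk}
\end{equation}
They satisfy $\vk_\pm\perp\vn_\pm$ and
\begin{equation}
\M=\frac{m_a+m_b}{2}\left(\vn_+\vn_-^{\rm T}+\vn_-\vn_+^{\rm T}\right),\qquad
\vn_+^\dagger\vn_-=-\eta,\qquad \eta\equiv\frac{m_b-m_a}{m_b+m_a}>0 .
\label{fact}
\end{equation}
This factorization is familiar from seesaw models with an approximate lepton number \cite{GHHH}. It shows that $\M_{ii}=0$ exactly when $\vf_i\perp\vn_+$ or $\vf_i\perp\vn_-$. We write $\vn$ and $\vk$ when either sign is allowed, with the same sign for both.

\section{Texture analysis}

We first translate the zeros of each sector into a condition on the frame. Each condition is assigned an \emph{order}, $c_l$ for the charged leptons and $c_\nu$ for the neutrinos, which counts the complex equations it imposes. A frame has three complex parameters apart from phases, so one expects the dividing line to lie between total order three and four. We prove this and find the exceptions.

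\subsection{Zeros of the charged-lepton mass matrix $M_l$}\label{charged}

Since $\det M_l\neq0$, the columns can be permuted so that no zero is on the diagonal. Regard each off-diagonal $\x$ as an arrow between two of three vertices. Zero arrows and one arrow give one pattern each. Two arrows are opposite, have a common tail, have a common head, or form a path. Three arrows form an opposite pair with an outgoing or an incoming arrow, a transitive triangle, or a cycle. These are the ten patterns of Table~\ref{Ltab}, in agreement with the nine non-triangular classes of \cite{LG}. For the cyclic pattern we need
\begin{equation}
\Delta(H)=H_{11}H_{22}H_{33}-H_{11}|H_{23}|^2-H_{22}|H_{13}|^2-H_{33}|H_{12}|^2-2|H_{12}H_{23}H_{31}| .
\end{equation}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{2}
\begin{tabular}{c|l|l}\hline\hline
$c_l$&condition&patterns of $M_l$\\\hline
3&$L_3$: $H$ diagonal&$6:\tx{\x&0&0\\0&\x&0\\0&0&\x}$\\
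2&$L_2(3)$: $H_{13}=H_{23}=0$&$5:\tx{\x&0&0\\\x&\x&0\\0&0&\x}\quad 4_a:\tx{\x&\x&0\\\x&\x&0\\0&0&\x}$\\
1&$L_1(12)$: $H_{12}=0$&$4_b:\tx{\x&0&0\\0&\x&0\\\x&\x&\x}\quad 4_c:\tx{\x&0&0\\0&\x&\x\\\x&0&\x}\quad 3_a:\tx{\x&0&0\\0&\x&\x\\\x&\x&\x}$\\
1&$L_1'(12)$: $(H^{-1})_{12}=0$&$4_d:\tx{\x&0&\x\\0&\x&\x\\0&0&\x}$\\
0&none&$3_b:\tx{\x&0&0\\\x&\x&0\\\x&\x&\x}\quad 3_c:\tx{\x&\x&0\\\x&\x&0\\\x&0&\x}$\quad or $\le2$ zeros\\
0&$L_c$: $\Delta(H)\ge0$&$3_d:\tx{\x&\x&0\\0&\x&\x\\\x&0&\x}$\\\hline\hline
\end{tabular}
\caption{Necessary and sufficient conditions for the patterns of $M_l$, which are named by their number of zeros. Permuting the rows permutes the indices in the condition.}
\label{Ltab}
\end{table}

The conditions are established as follows.

\begin{itemize}
\item {\bf $L_3$, $L_2$, $L_1$ and no condition.}
The zeros of $H$ are necessary because the corresponding rows of $M_l$ have disjoint supports. Conversely, the Cholesky factor of any $H$ has the form $3_b$. It reduces to $6$, $5$ or $4_b$ under $L_3$, $L_2(3)$ or $L_1(12)$. The patterns $4_a$ and $3_a$ include $5$ and $4_b$. A unitary rotation of two columns leaves $H$ unchanged and can remove the $(3,2)$ element, which turns $4_b$ into $4_c$ and $3_b$ into $3_c$. Any two zeros are, up to permutations, among those of $3_b$.

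\item {\bf $L_1'$.}
$M_l$ has the form $4_d$ exactly when $(M_l^{-1})^\dagger$ has the form $4_b$, so the previous argument applies to $H^{-1}$.

\item {\bf $L_c$.}
If some $H_{ij}=0$, then $\Delta(H)=\det H>0$, and $3_d$ includes the appropriate permutation of $4_c$. Otherwise rescale the rows so that $H_{ii}=1$, and put $h_{ij}=|H_{ij}|$. Each $H_{ij}$ comes from one column of $M_l$, so only moduli matter. With $y=|(M_l)_{12}|^2$, all moduli are fixed in turn, and the remaining equation $H_{33}=1$ reads
\begin{equation}
h_{23}^2+\frac{h_{12}^2h_{23}^2}{y-h_{12}^2}+\frac{h_{13}^2}{1-y}=1,\qquad h_{12}^2<y<1 .
\end{equation}
The left-hand side diverges at both ends and has the minimum $h_{23}^2+(h_{12}h_{23}+h_{13})^2/(1-h_{12}^2)$. This is at most $1$ exactly when $\Delta(H)\ge0$. The criterion is a variant of the known description of matrices of factor width two \cite{BCPT}.
\end{itemize}

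The condition $L_2(k)$ says that $\vf_k\parallel\ve_\ell$ for some flavor $\ell$. We shall use the implications
\begin{equation}
L_3\ \Rightarrow\ L_2(i)\ \Rightarrow\ L_1(ij)\ \text{and}\ L_1'(ij),\qquad L_1(ij)\ \Rightarrow\ L_c .
\label{impl}
\end{equation}
The table also shows that $M_l$ has at most $3+c_l$ zeros.

\subsection{Zeros of $m_D$ and $M_R$}\label{neutral}

Let $\vu,\vv$ be the columns of $m_D$ in the flavor basis, and write
\begin{equation}
-M_R^{-1}=\begin{pmatrix}A&B\\B&C\end{pmatrix},\qquad
\M=A\,\vu\vu^{\rm T}+B(\vu\vv^{\rm T}+\vv\vu^{\rm T})+C\,\vv\vv^{\rm T}.
\label{ABC}
\end{equation}
Since $\M$ has rank two, $(\vu,\vv)$ is a basis of $P$. Any basis is allowed, and it determines $A$, $B$ and $C$. The zeros of $M_R$ in positions $11$, $12$ and $22$ are equivalent to $C=0$, $B=0$ and $A=0$. They restrict the basis in the following way.

\begin{itemize}
\item {\bf $C=0$ if and only if $\vu\parallel\vn$.}
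If $C=0$, the polynomial $\vz^{\rm T}\M\vz$ has the factor $\vz^{\rm T}\vu$. By (\ref{fact}) its only linear factors are $\vz^{\rm T}\vn_\pm$. The converse follows by expanding the other vector $\vn_\mp$ in $\vu$ and $\vv$. In the same way, $A=0$ if and only if $\vv\parallel\vn$.

\item {\bf A given $\vu$ admits a partner $\vv$ with $B=0$ if and only if $\vu\nparallel\vn_\pm$.}
If $B=0$, invertibility requires $C\neq0$. If $C\ne0$, the shift $\vv\to\vv+(B/C)\vu$ removes $B$.
\end{itemize}

A zero of $m_D$ in row $i$ means $\vf_i\perp\vu$ or $\vf_i\perp\vv$. Up to permutations there are eight patterns of $m_D$ that allow rank two, and there are five patterns of an invertible $M_R$. Table~\ref{Ntab} gives the condition for each pair. The conditions and their orders are
\begin{equation}
\begin{array}{ll}
c_\nu=1:&K(i):\ \vf_i\perp\vnu_0;\qquad E(i):\ \M_{ii}=0;\qquad F(ij):\ \M_{ij}=0;\\[1mm]
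c_\nu=2:&\vf_i\parallel\vp\ \text{ with }\ \vp=\vnu_0,\ \vnu_{a,b},\ \vn\ \text{or}\ \vk;\qquad X(ij):\ \vf_i\perp\vn_\pm,\ \vf_j\perp\vn_\mp;\\[1mm]
c_\nu=3:&\text{the frame is }(\vnu_0,\vnu_a,\vnu_b)\text{ or }(\vnu_0,\vn,\vk),\text{ up to order and phases.}
\end{array}
\label{orders}
\end{equation}

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c|c|c|c|c}\hline\hline
&$m_D^{\rm T}$&I: no zero&II: $B=0$&III: $C=0$&IV: $A=0$&V: $A=C=0$\\\hline
1&$\tx{\x&\x&\x\\\x&\x&\x}$&none&none&none&none&none\\
2&$\tx{0&\x&\x\\\x&\x&\x}$&none&none$^*$&$E(1)$&none&$E(1)$\\
3&$\tx{0&\x&\x\\\x&0&\x}$&none$^*$&$F(12)^*$&$E(1)^*$&$E(2)^*$&$X(12)$\\
4&$\tx{0&\x&\x\\0&\x&\x}$&$\vf_1\parallel\vnu_0$&$\vf_1\parallel\vnu_0$&$\vf_1\parallel\vnu_0$&$\vf_1\parallel\vnu_0$&$\vf_1\parallel\vnu_0$\\
5&$\tx{0&0&\x\\\x&\x&\x}$&$K(3)$&$K(3)^*$&$\vf_3\parallel\vn$&$K(3)$&$\vf_3\parallel\vn$\\
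6&$\tx{0&0&\x\\\x&\x&0}$&$K(3)$&$\vf_3\parallel\vnu_{a,b}$&$\vf_3\parallel\vn$&$\vf_3\parallel\vk$&impossible\\
7&$\tx{0&0&\x\\0&\x&\x}$&$\vf_1\parallel\vnu_0$&$(\vf_1\parallel\vnu_0)^*$&$(\vnu_0,\vk,\vn)$&$\vf_1\parallel\vnu_0$&$(\vnu_0,\vk,\vn)$\\
8&$\tx{0&0&\x\\0&\x&0}$&$\vf_1\parallel\vnu_0$&$(\vnu_0,\vnu_{a,b},\vnu_{b,a})$&$(\vnu_0,\vk,\vn)$&$(\vnu_0,\vn,\vk)$&impossible\\\hline\hline
\end{tabular}
\caption{Conditions on the frame from the zeros of $m_D$ and $M_R$. ``None'' has order zero. Every condition is necessary, and the unstarred ones are sufficient. A starred condition is sufficient unless the frame also obeys a condition of the next order, which is never of type $F$.}
\label{Ntab}
\end{table}

The unstarred entries follow directly from the two rules above and four observations.
\begin{itemize}
\item A zero row $i$ of $m_D$ means $\vf_i\perp P$, that is, $\vf_i\parallel\vnu_0$.
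\item Two zeros in one column make that column parallel to a frame vector, which must then lie in $P$.
\item In lines 6 and 8 we have $\vu\perp\vv$. For $B=0$, (\ref{ABC}) is then the Takagi decomposition, whose directions are unique because $m_a\neq m_b$. The case $A=C=0$ is impossible because $\vn_+^\dagger\vn_-\neq0$.
\item In 2IV, 5IV and 7IV one first chooses $\vu$, and then takes for $\vv$ one of $\vn_\pm$ that is not parallel to it.
\end{itemize}
For the starred entries necessity is clear, and sufficiency can fail only as follows.
\begin{itemize}
\item {\bf 2II.} A nonzero $\vu\in P$ orthogonal to $\vf_1$ exists. It has a partner unless $\vu\parallel\vn$, which implies $E(1)$.
\item {\bf 3I.} We can choose independent $\vu\perp\vf_1$ and $\vv\perp\vf_2$ in $P$ unless both are confined to the same line. That line is along $\vf_3$, which implies $K(3)$.
\item {\bf 3III and 3IV.} The same argument applies, with one column fixed along $\vn$. Failure implies $\vf_3\parallel\vn$.
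\item {\bf 3II.} Suppose $\M_{12}=0$ and $\M_{11}\ne0$. Choose $\vu\perp\vf_1$ and its partner $\vv$, and put $v_i=\vf_i^\dagger\vv$. Then $\M_{11}=Cv_1^2$ and $\M_{12}=Cv_1v_2$, so $v_2=0$ as required. The case $\M_{22}\neq0$ is symmetric. If $\M_{11}=\M_{12}=\M_{22}=0$, one of the two linear factors in (\ref{fact}) vanishes on the span of $\vf_1,\vf_2$, so $\vf_3\parallel\vn$.
\item {\bf 5II and 7II.} Here $\vu\parallel\vf_3$ has a partner unless $\vf_3\parallel\vn$. In 7II this makes the frame $(\vnu_0,\vk,\vn)$.
\end{itemize}

Inspection of Table~\ref{Ntab} shows that $m_D$ and $M_R$ together have at most $2+c_\nu$ zeros. Hence for every texture
\begin{equation}
\text{number of zeros}\ \le\ 5+c_l+c_\nu .
\label{count}
\end{equation}
The seven solutions of \cite{GW} combine $L_3$ with 6I (A1), 5II (B1), 3II (B2), 5IV (B3), 3III (B4) and 2V (C1 and C2). The solution B2 is the FGY texture.

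\subsection{The three matrices combined: almost viable forms}\label{four}

We now consider all combinations with $c_l+c_\nu\ge4$, together with three combinations of total order three:
\begin{equation}
L_2(k)\ \text{with}\ K(k),\qquad L_2(k)\ \text{with}\ E(k),\qquad L_c\ \text{with}\ c_\nu=3 .
\label{exc}
\end{equation}
Apart from $L_3$ with $F$, which is the FGY texture, each of them implies one of the following relations for some flavor $\ell$:
\begin{align}
{\rm(R1)}\quad&V_{\ell i}=0\ \text{ for some }i,\nonumber\\
{\rm(R2)}\quad&m_aV_{\ell a}^2+m_bV_{\ell b}^2=0,\nonumber\\
{\rm(R3)}\quad&m_bV_{\ell a}^2+m_aV_{\ell b}^2=0,\label{rel}\\
{\rm(R4)}\quad&{\rm Re}(V_{\ell a}^*V_{\ell b})=0\ \text{ and }\ m_a(1-|V_{\ell a}|^2)=m_b(1-|V_{\ell b}|^2),\nonumber\\
{\rm(R5)}\quad&\Delta(H)\ge0\ \text{ or }\ \Delta(H^{-1})\ge0\ \text{ in a frame of order three.}\nonumber
\end{align}
By (\ref{nk}), (R2) means $\ve_\ell\perp\vn$ and (R3) means $\ve_\ell\perp\vk$.

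To prove the claim, note that (\ref{impl}) lets us weaken the charged-lepton condition until the total order is four. A total order above four has $c_\nu\geq2$, so this step never produces the FGY case. The following cases remain.

\begin{itemize}
\item {\bf $(c_l,c_\nu)=(3,1)$ and the first two cases of (\ref{exc}).}
The frame vector in $K$ or $E$ is a flavor vector, which gives (R1) or (R2).

\item {\bf $(2,2)$ with $\vf_i\parallel\vp$.}
Either $\ve_\ell\parallel\vp$ or $\ve_\ell\perp\vp$. The first case gives (R1), since $\vp$ is $\vnu_0$ or lies in $P$. The second gives (R1), (R2) or (R3), according to $\vp$.

\item {\bf $(2,2)$ with $X(ij)$.}
If $\ve_\ell$ is along $\vf_i$ or $\vf_j$, we obtain (R2). If it is along $\vf_k$, a suitable frame exists exactly when the projections of $\vn_+$ and $\vn_-$ on the plane $\ve_\ell^\perp$ are orthogonal. This says $\vn_+^\dagger\vn_-=(\vn_+^\dagger\ve_\ell)(\ve_\ell^\dagger\vn_-)$, or
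\begin{equation}
m_a-m_b=m_a|V_{\ell a}|^2-m_b|V_{\ell b}|^2-2i\sqrt{m_am_b}\,{\rm Re}(V_{\ell a}^*V_{\ell b}),
\end{equation}
which is (R4).

\item {\bf $(1,3)$ and the last case of (\ref{exc}).}
A vanishing off-diagonal element makes $\Delta$ equal to the determinant, so these give (R5).
\end{itemize}

We now show that none of (R1)--(R5) holds anywhere in regions N and I. In both regions the triangle inequality applied to (\ref{pmns}) gives
\begin{equation}
|V|\in\begin{pmatrix}
[0.80,0.85]&[0.51,0.58]&[0.134,0.162]\\
[0.22,0.56]&[0.44,0.74]&[0.62,0.78]\\
[0.22,0.56]&[0.44,0.74]&[0.62,0.78]
\end{pmatrix},
\label{Vrange}
\end{equation}
which excludes (R1).

For (R5) we use the hierarchy of the charged-lepton masses. Let $G=H/m_\tau^2$ and $\vg=\ve_\tau$, or $G=m_e^2H^{-1}$ and $\vg=\ve_e$. In both cases $G=\vg\vg^\dagger+R$ with $0\le R\le\epsilon^2$ and $\epsilon=0.06$. Rephase the frame so that the components $g_i$ of $\vg$ are non-negative. Then $\Delta(G)\ge0$ implies, whenever $g_jg_k\neq0$,
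\begin{equation}
g_i(2-g_i)\le\frac{\epsilon^2}{2}\left(4+\frac1{g_j^2}+\frac1{g_k^2}\right).
\label{hier}
\end{equation}
Indeed, $G=YY^\dagger$ with $Y$ of the form $3_d$. Reversing the sign of one element of $Y$ gives a matrix $G'\ge0$ that differs from $G$ only in the sign of $G_{jk}$ and $G_{kj}$. Evaluate $G'$ on the vector with components $z_i=-2$, $z_j=1/g_j$, $z_k=1/g_k$. The terms from $\vg\vg^\dagger$ contribute $4g_i^2-8g_i$. Since $\|R-\epsilon^2/2\|\le\epsilon^2/2$, we have $|R_{jk}|\le\epsilon^2/2$, and the terms from $R$ contribute at most $2\epsilon^2|\vz|^2$. This proves (\ref{hier}).

The inequality is violated in each of two situations:
\begin{enumerate}
\item[(a)] all three components are at least $0.13$, since then $0.243>0.221$;
\item[(b)] all are at least $0.04$ and two are at least $0.2$, since the largest has $g^2\ge1/3$ and then $0.078>0.058$.
\end{enumerate}
By (\ref{Vrange}), (a) rules out the frame $(\vnu_0,\vnu_a,\vnu_b)$ for both orderings. It remains to treat (R2)--(R4), and (R5) in the frames $(\vnu_0,\vn,\vk)$.

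\paragraph{Normal ordering}
Here $r\equiv m_2/m_3=\sqrt\alpha$ lies in $[0.164,0.182]$, and $\sqrt r$ lies in $[0.405,0.427]$. Put $\xi_\ell=|V_{\ell2}/V_{\ell3}|$, so that $3.14<\xi_e<4.33$ and $0.56<\xi_{\mu,\tau}<1.2$.

A zero $\M_{\ell\ell'}=0$ in the flavor basis requires $r\xi_\ell\xi_{\ell'}=1$. This product exceeds $1.6$ for $\ell=\ell'=e$ and is below $0.95$ in all other cases. Thus (R2) and the FGY texture are excluded, as known from \cite{HIY,BFJ}. Relation (R3) requires $\xi_\ell^2=r$, whereas $\xi_\ell^2>0.31$. Relation (R4) requires $1-|V_{\ell3}|^2\le r$, whereas the left-hand side exceeds $0.39$.

For (R5), equation (\ref{nk}) gives
\begin{equation}
|\vn^\dagger\ve_\ell|\ge\frac{\big|\sqrt r\,|V_{\ell2}|-|V_{\ell3}|\big|}{\sqrt{1+r}},\qquad
|\vk^\dagger\ve_\ell|\ge\frac{\big||V_{\ell2}|-\sqrt r\,|V_{\ell3}|\big|}{\sqrt{1+r}} .
\end{equation}
These bounds exceed $0.04$ and $0.40$ for $\ell=e$, and $0.27$ and $0.09$ for $\ell=\tau$. The component along $\vnu_0=\vnu_1$ is at least $0.22$. Situation (b) therefore applies, and (R5) is excluded.

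\paragraph{Inverted ordering}
Here $m_2/m_1=\sqrt{1+\alpha}$, so $\eta<0.0082$. Define
\begin{equation}
d_\ell=|V_{\ell1}|^2-|V_{\ell2}|^2,\qquad w_\ell=|V_{\ell1}|^2+|V_{\ell2}|^2 .
\end{equation}
When (R1) fails, each of (R2)--(R4) is equivalent to ${\rm Re}(V_{\ell1}^*V_{\ell2})=0$, which fixes $\rho$, together with one sum rule:
\begin{equation}
{\rm(R2)}:\ d_\ell=\eta w_\ell,\qquad {\rm(R3)}:\ d_\ell=-\eta w_\ell,\qquad {\rm(R4)}:\ d_\ell=-\eta(2-w_\ell).
\label{sum}
\end{equation}
From (\ref{pmns}) we have $d_e=c_{13}^2\cos2\theta_{12}$ and
\begin{align}
d_\mu&=-\cos2\theta_{12}\,(c_{23}^2-s_{23}^2s_{13}^2)+s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta,\label{dmu}\\
d_\tau&=-\cos2\theta_{12}\,(s_{23}^2-c_{23}^2s_{13}^2)-s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta.\nonumber
\end{align}
In region I, $\cos2\theta_{12}\ge0.358$. The two brackets are at least $0.40499$ and $0.43264$, and the terms with $\cos\delta$ are at most $0.13148$ in modulus. Hence
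\begin{equation}
d_e>0.34,\qquad d_\mu<-0.0135,\qquad d_\tau<-0.0234 .
\label{dbound}
\end{equation}
Since $2-w_\ell=1+|V_{\ell3}|^2\le1.581$, all right-hand sides in (\ref{sum}) lie between $-0.013$ and $0.0082$. This excludes (R2)--(R4).

For (R5) we use $|\sqrt p-\sqrt q|=|p-q|/(\sqrt p+\sqrt q)$ and the Cauchy--Schwarz inequality in (\ref{nk}), which give
\begin{equation}
|\vn^\dagger\ve_\ell|,\ |\vk^\dagger\ve_\ell|\ \ge\ \frac{|d_\ell|-\eta w_\ell}{2\sqrt{w_\ell}} .
\end{equation}
For $\ell=e$ this exceeds $0.16$, so (a) applies. For $\ell=\tau$ we have $0.446\le w_\tau\le0.592$, and the bound exceeds $0.012$. Take for $g_i$ the smaller of these two components. The other two then have squares at least $0.223$ and $0.408$. The left-hand side of (\ref{hier}) exceeds $0.023$ and the right-hand side is below $0.020$, so (R5) is excluded.

\paragraph{The nearest candidates}
The relations (R3) and (R4) do not arise for diagonal $M_l$. They are the exact content of the nine-zero textures
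\begin{equation}
M_l=\tx{\x&0&0\\\x&\x&0\\0&0&\x},\qquad
\begin{array}{lll}
m_D=\tx{\x&0\\0&\x\\0&\x},&M_R=\tx{\x&\x\\\x&0}&\quad\text{for (R3)},\\[3mm]
m_D=\tx{0&\x\\\x&0\\\x&\x},&M_R=\tx{0&\x\\\x&0}&\quad\text{for (R4)},
\end{array}
\end{equation}
where $\ell$ is the flavor of the third row. These are the almost viable four-zero forms of \cite{GW}, supplemented by 1--2 mixing in $M_l$. The present data thus disfavor this way of repairing them.

At the IO best fit of \cite{nufit}, $(s_{12}^2,s_{23}^2,s_{13}^2)=(0.3034,0.548,0.02244)$, and with $\alpha=0.030$, the sum rules (\ref{sum}) for $\ell=\mu$ would need $\cos\delta=1.29$, $1.24$ and $1.18$. The closest is (R4), and its exclusion depends on the range of $\delta$. The other variant of the fit in \cite{nufit} allows $\delta$ up to $346^\circ$ and $s_{23}^2$ up to $0.587$. There (\ref{dmu}) reaches $d_\mu\simeq-0.005$, so (R4) can be satisfied in a corner of the $3\sigma$ ranges. The result for NO is independent of $\delta$.

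\subsection{The three matrices combined: viable mass matrices}\label{three}

The full classification can be stated without reference to the experimental ranges.

\medskip\noindent
\emph{Consider a data point that satisfies none of (R1)--(R5). A texture reproduces it if and only if one of the following holds:}
\begin{enumerate}
\item[(A)] \emph{the texture has $c_l+c_\nu\le3$ and is not one of the combinations (\ref{exc});}
\item[(B)] \emph{it is the FGY texture, and $\M_{\ell\ell'}=0$ for two different flavors.}
\end{enumerate}
Patterns that are absent from Tables~\ref{Ltab} and \ref{Ntab}, or marked impossible, cannot give the required spectrum and are not assigned an order. Necessity was proved in Section~\ref{four}. We now prove sufficiency.

\subsubsection{Total order three}\label{frames}

For every combination in (A) with $c_l+c_\nu=3$, and for arbitrary data, we construct a frame that obeys both conditions.

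\begin{itemize}
\item {\bf $(3,0)$ and $(0,3)$.} Take the flavor frame in the first case, and the frame named in Table~\ref{Ntab} in the second.

\item {\bf $(2,1)$.} Put $\vf_k=\ve_\ell$. For $K(i)$, $E(i)$ or $F(ik)$, with $i\ne k$, choose $\vf_i$ orthogonal to $\vf_k$ and to $\vnu_0$, $\vn_+$ or $\M\vf_k^*$, respectively. For $F(ij)$, use the Takagi factorization of the $2\times2$ block of $\M$ orthogonal to $\vf_k$.

\item {\bf $(1,2)$ with one frame vector along $\vp$.} Let $G=H$ or $H^{-1}$, and suppose that $G_{ij}=0$ is required. If $\vf_k\parallel\vp$, diagonalize the $2\times2$ block of $G$ orthogonal to $\vp$. If $\vf_i\parallel\vp$, choose $\vf_j$ orthogonal to $\vp$ and $G\vp$.

\item {\bf $(1,2)$ with $X(12)$ and $G_{12}=0$.} We need $\vf_1\perp\vn_+$, and $\vf_2$ orthogonal to $\vf_1$, $\vn_-$ and $G\vf_1$. Such an $\vf_2$ exists if
\begin{equation}
\det(\vf_1,\ \vn_-,\ G\vf_1)=0 .
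\end{equation}
This is a homogeneous quadratic equation for the two complex coordinates of $\vf_1$ in the plane $\vn_+^\perp$, so it has a nonzero solution.

\item {\bf $(1,2)$ with $X(12)$ and $G_{13}=0$.} Take $\vf_1$ along a vector $\vw\perp\vn_+$, and $\vf_3$ along the part of $\vn_-$ orthogonal to $\vw$. This part is nonzero because $\vn_+^\dagger\vn_-\ne0$. Then $\vf_2\perp\vn_-$, so $X(12)$ holds, and $G_{13}=0$ becomes
\begin{equation}
\vn_-^\dagger(G-\lambda)\vw=0,\qquad \lambda=\frac{\vw^\dagger G\vw}{\vw^\dagger\vw}.
\label{fix}
\end{equation}
If $\vn_-^\dagger G\vnu_0=0$, then $\vw=\vnu_0$ is a solution. Otherwise the vector
\begin{equation}
\vw(\lambda)=\vk_+-\frac{\vn_-^\dagger(G-\lambda)\vk_+}{\vn_-^\dagger G\vnu_0}\,\vnu_0
\end{equation}
is nonzero, is orthogonal to $\vn_+$, and solves the first equation for every real $\lambda$. Its Rayleigh quotient is a continuous function of $\lambda$ that maps the interval between the extreme eigenvalues of $G$ into itself. This function has a fixed point, which solves the second equation. The case $G_{23}=0$ follows by exchanging $1\leftrightarrow2$ and $\vn_+\leftrightarrow\vn_-$.
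\end{itemize}

\subsubsection{The free textures}

Take any texture in (A). By (\ref{impl}), we can strengthen its charged-lepton condition until the total order is three, while avoiding (\ref{exc}). The only choice that needs care is $c_\nu=1$. There $L_1(ij)$ and $L_1'(ij)$ follow from either $L_2(i)$ or $L_2(j)$, and at least one of these avoids the index of $K$ or $E$. Section~\ref{frames} now supplies a frame that obeys both conditions.

If the entry in Table~\ref{Ntab} is unstarred, this frame produces the mass matrices. If it is starred and the construction fails, the frame obeys a neutrino condition of order $c_\nu+1$ that is not of type $F$. The total order is then four, and Section~\ref{four} yields one of (R1)--(R5), contrary to our assumption. This proves (A). Since no point of region N or I satisfies any of these relations, the textures in (A) are free in both regions.

As an example, the zeros of the preferred model of \cite{BJY} combine $L_2(1)$ with $F(13)$. This texture is free. The low-energy predictions of that model therefore come from the additional conditions imposed on the nonzero elements of $M_l$.

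By (\ref{count}), a free texture has at most eight zeros. Eight zeros require total order three, $3+c_l$ zeros in $M_l$, and $2+c_\nu$ zeros in $m_D$ and $M_R$. Table~\ref{eight} lists these textures.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|l|l|c}\hline\hline
$(c_l,c_\nu)$&$M_l$&\multicolumn{2}{c|}{entries of Table~\ref{Ntab}}&number\\\hline
$(3,0)$&$6$&\multicolumn{2}{l|}{1V, 2II, 2IV, 3I}&4\\\hline
&&three row labelings&six row labelings&\\\hline
$(2,1)$&$5$&2V, 3II, 5II, 5IV, 6I&3III&$21-6$\\
$(1,2)$&$4_b,\ 4_c,\ 4_d$&3V, 4V, 5V, 6II, 6III, 6IV, 8I&7II, 7IV&$20+33+20$\\
$(0,3)$&$3_b,\ 3_c$&8II&7V, 8III&$15+8$\\\hline\hline
\end{tabular}
\caption{The 115 free textures with eight zeros.}
\label{eight}
\end{table}

We count them up to permutations of the fields, fixing $M_l$ and labeling the rows of $m_D$ in all possible ways. For diagonal $M_l$ all labelings are equivalent. The patterns $5$, $4_c$ and $3_b$ have no row symmetry, so every labeling counts. For pattern $5$, the six labelings that give $K(3)$ or $E(3)$ are removed by (\ref{exc}). The patterns $4_b$, $4_d$ and $3_c$ are symmetric under the exchange of the first two rows, combined with a permutation of columns. This reduces three labelings to two and six to three. The total is $4+15+73+23=115$.

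\subsubsection{The predictive texture}

It remains to prove (B). The FGY texture is $L_3$ with 3II, and it has nine zeros. By Table~\ref{Ntab}, the condition $\M_{\ell\ell'}=0$ is sufficient unless the third flavor vector is along $\vn$, which would imply (R1).

We have seen that this condition fails throughout region N. In region I, (\ref{dbound}) gives $m_1|V_{\mu1}V_{\tau1}|<m_2|V_{\mu2}V_{\tau2}|$, so $\M_{\mu\tau}\neq0$. For $\M_{e\mu}=0$, the phase of the equation fixes $\rho$, and its modulus gives the known sum rule \cite{HIY,BFJ}
\begin{equation}
\cos\delta=\frac{\alpha s_{12}^2c_{12}^2c_{23}^2-(\cos2\theta_{12}-\alpha s_{12}^4)s_{23}^2s_{13}^2}{2(1+\alpha s_{12}^2)\,s_{12}c_{12}s_{23}c_{23}s_{13}} .
\end{equation}
For $\M_{e\tau}=0$, exchange $s_{23}\leftrightarrow c_{23}$ and reverse the sign. At the best-fit values quoted above, the two cases give $\cos\delta\simeq-0.03$ and $0.01$. Both lie inside region I, so the FGY texture is predictive there. This completes the proof of the three statements in the Introduction.

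\section{Summary and Conclusions}

We have classified the texture zeros of the seesaw model with two heavy neutrinos without assuming that $M_l$ is diagonal. The outcome for any texture is read from Tables~\ref{Ltab} and \ref{Ntab}. If the two orders add up to at most three, and the combination is not one of (\ref{exc}), the texture reproduces all allowed data. Otherwise it is the FGY texture, or it implies one of the relations (\ref{rel}).

For normal ordering, the FGY texture and all these relations are excluded on a region wider than the $3\sigma$ ranges, for all values of the CP phases. Charged-lepton mixing restores agreement with the data only by removing every low-energy prediction. The largest number of zeros is eight, and it is reached by 115 textures.

For inverted ordering nine zeros are possible, and in region I they are reached only by the FGY texture, which predicts almost maximal CP violation. The textures with $\M_{\mu\mu}=0$ or $\M_{\tau\tau}=0$, still allowed in \cite{BFJ}, now lie outside this region. The margin is smaller than for normal ordering, and the new sum rule (R4) survives in a corner of a less restrictive fit. These statements concern products of one-parameter ranges and do not assign a combined confidence level.

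The classification applies to exact zeros in the tree-level seesaw formula, with the masses and mixing taken at the scale where the zeros hold. A free texture may still restrict the heavy sector, and hence leptogenesis, which we have not studied. If normal ordering is confirmed, any further low-energy prediction of this model will need an ingredient besides such zeros, for instance relations among the nonzero elements or restrictions on their phases.

\end{document}
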